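\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\lAv}{\underline{\operatorname{Av}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremA'}{Theorem A'}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
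\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Large intersections for four point matrix patterns and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_0,\ldots,M_3$ be $d\times d$ integer matrices with nonsingular differences. We determine when the set
$$
\big\{n\in\Z^d\colon \mu(T^{-M_0n}A\cap\cdots\cap T^{-M_3n}A)>\mu(A)^4-\varepsilon\big\}
$$
is syndetic for all ergodic $\Z^d$-systems, sets $A$, and $\varepsilon>0$. This happens exactly when the matrices form a parallelogram and the ratio of its sides has no pair of opposite eigenvalues. We use this to prove a conjecture of Ackelsberg and Bergelson on polynomial patterns in rings of integers. We also construct a subset of $\Z^2$ in which every square, of any size and orientation, occurs less often than in a random set of the same density.
\end{abstract}

\maketitle
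\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Khintchine's recurrence theorem says that $\mu(A\cap T^{-n}A)$ exceeds $\mu(A)^2-\varepsilon$ for a syndetic set of $n$. For ergodic systems the analogous bound holds for certain patterns with four points.

\begin{theorem}[{\bf Bergelson, Host \& Kra~\cite{BHK}; Frantzikinakis~\cite{Fr}}]\label{T:dim1}
Let $(X,\mathcal X,\mu,T)$ be an invertible ergodic system, $A\in\mathcal X$, $r,s\in\Z$, and $\varepsilon>0$. Then
$$
\mu(A\cap T^{-rn}A\cap T^{-sn}A\cap T^{-(r+s)n}A)>\mu(A)^4-\varepsilon
$$
for a syndetic set of $n\in\Z$.
\end{theorem}

The case $r=1$, $s=2$ is from \cite{BHK}. The general case was obtained in \cite{Fr} by averaging over a Bohr set chosen according to the system. This does not change the characteristic factor, and it turns the limit into an integral over the solutions of one symmetric equation. In a finitary setting, Sah, Sawhney, and Zhao~\cite{SSZ} showed, with the help of a computer, that the bound fails for all other four point patterns in $\Z$.

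In $\Z^d$ the natural coefficients of a pattern are matrices, and this leads to the following notions, which come from \cite{ABB}.

\begin{definition}
A family $\cM=(M_0,M_1,M_2,M_3)$ of $d\times d$ integer matrices is \emph{admissible} if $\det(M_i-M_j)\neq0$ for $i\neq j$. It has the \emph{large intersection property} if for every ergodic $\Z^d$-system $(X,\mathcal X,\mu,T)$, every $A\in\mathcal X$, and every $\varepsilon>0$, the set
$$
\big\{n\in\Z^d\colon \mu(T^{-M_0n}A\cap\cdots\cap T^{-M_3n}A)>\mu(A)^4-\varepsilon\big\}
$$
is syndetic, meaning that finitely many of its translates cover $\Z^d$.
\end{definition}

Ackelsberg, Bergelson, and Best~\cite{ABB}, working with countable abelian groups, proved the corresponding property for all admissible patterns with three points. They also proved it for $(0,r,s,r+s)$ with $r,s$ \emph{integers} (see also Shalom~\cite{Sh}), and raised the problem of deciding which other patterns have it.

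Berger, Sah, Sawhney, and Tidor~\cite{BSST} studied the finitary version for the parallelograms $(0,M_1,M_2,M_1+M_2)$ in the groups $(\mathbb F_p^k)^d$, with $p$ an odd prime and $k$ large. They obtained the expected bound when $M_1M_2^{-1}$ has no two eigenvalues that are negatives of each other. They also showed that it fails for one pattern violating this condition, the rotated squares in $(\mathbb F_5^k)^2$.

Ackelsberg and Bergelson~\cite{AB} then considered the pattern $(0,r,s,r+s)$, along intersective polynomials, in the ring of integers of a number field. They proved the bound when $s/r\in\Q$, and conjectured that it holds precisely when no two conjugates of $s/r$ are negatives of each other. As far as we know, both implications have remained open.

Here we solve the problem for all admissible four point patterns in $\Z^d$, and we prove this conjecture.

\subsection{Results in ergodic theory}

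\begin{definition}
An admissible family is a \emph{good parallelogram} if, after relabeling, $M_0+M_3=M_1+M_2$ and the matrix
$$
M=(M_2-M_0)(M_1-M_0)^{-1}
$$
does not have both $\lambda$ and $-\lambda$ as eigenvalues for any $\lambda\in\C$.\footnote{Another labeling with $M_0+M_3=M_1+M_2$ replaces $M$ by one of the matrices $\pm M^{\pm1}$, so the condition on the eigenvalues does not depend on the labeling.}
\end{definition}

\begin{theoremA}
An admissible family of four integer matrices has the large intersection property if and only if it is a good parallelogram.
\end{theoremA}

Let $K$ be a number field of degree $d$ with ring of integers $\cO_K$. An integral basis identifies $\cO_K$ with $\Z^d$, and multiplication by an element of $\cO_K$ with an integer matrix. A polynomial $p\in K[x]$ with $p(\cO_K)\subset\cO_K$ is \emph{intersective} if $p(\cO_K)$ meets $q\cO_K$ for every $q\in\N$. The next result is the conjecture from \cite{AB}.

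\begin{theoremB}
Let $r,s\in\cO_K$ be such that $r$, $s$, $r-s$, $r+s$ are nonzero.\footnote{If $r+s=0$ the pattern has three points, and this case is settled in \cite{AB}.} The following are equivalent:

$(i)$ For every ergodic $\cO_K$-system $(X,\mathcal X,\mu,T)$, $A\in\mathcal X$, $\varepsilon>0$, and intersective polynomial $p$, there is a syndetic set of $n\in\cO_K$ such that
$$
\mu(A\cap T^{-rp(n)}A\cap T^{-sp(n)}A\cap T^{-(r+s)p(n)}A)>\mu(A)^4-\varepsilon .
$$

$(ii)$ No two conjugates of $s/r$ over $\Q$ are negatives of each other.
\end{theoremB}

Here are some examples.

$(a)$ In $\Z[\sqrt2]$ the family $(0,1,1+\sqrt2,2+\sqrt2)$ has the large intersection property, while $(0,1,\sqrt2,1+\sqrt2)$ does not.

$(b)$ The rhombi $(0,1,\omega,1+\omega)$ in $\Z[\omega]$, where $\omega=e^{2\pi i/3}$, have the property. The squares $(0,1,i,1+i)$ in $\Z[i]$ do not.

$(c)$ If $K$ has odd degree, then condition $(ii)$ of Theorem~B always holds.

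$(d)$ The family $(0,I,\operatorname{diag}(2,-2),\operatorname{diag}(3,-1))$ does not have the property, although it is a four term arithmetic progression in each coordinate.

Let us describe the proofs. For the lower bounds we follow the strategy of \cite{Fr}. We pass to a $2$-step nilsystem and average over a small Bohr set. The limit is then an integral over a subgroup of $G_2^4$, where $G_2$ is the commutator subgroup. When the coefficients are integers this subgroup can be read off from a limit formula. For matrices we do not compute it. Instead, we associate to every character that annihilates it a family of solutions of the equation $EM+M\tp E=0$. The condition on the eigenvalues forces $E=0$, and this gives the symmetry needed for positivity (Lemma~\ref{L:symmetry}). Polynomials are handled by another idea from \cite{Fr}, that a polynomial substitution does not change the distribution of an orbit on a connected nilmanifold.

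The counterexamples show that no other choice of an averaging set can work. They are built from quadratic phases, as in \cite{BHK}, \cite{SSZ}, and \cite{BSST}. For such functions the number of patterns with difference $n$ depends on a point $\theta(n)$ of a torus, and we have to make it small for all $\theta$ at once. By duality it suffices to defeat one probability measure on this torus at a time. We reduce to measures that are mixtures of Haar measures of subtori, and then a dimension count gives the required function (Proposition~\ref{P:mixture}). No computer search is involved. We borrow two devices: random Fourier phases from Fox, Pham, and Zhao~\cite{FPZ}, and the deletion of one residue class from Fox and Pham~\cite{FP}.

\subsection{Results in combinatorics}
We write $d^*(\Lambda)$ for the upper Banach density of $\Lambda\subset\Z^d$. The negative parts of Theorems~A and B come from the following more precise result.

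\begin{theoremC}
Let $\cM$ be an admissible family that is not a good parallelogram. Then there exist $c>0$ and a finite union $\cN$ of proper subspaces of $\Q^d$ with the following property. For every $\delta\in(0,1/3]$ there is $\Lambda\subset\Z^d$ with $d^*(\Lambda)=\delta$ and
$$
d^*\big((\Lambda-M_0n)\cap\cdots\cap(\Lambda-M_3n)\big)\leq(1-c)\delta^4\quad\text{for all } n\in\Z^d\setminus\cN .
$$
If $\Z^d=\cO_K$ and the $M_i$ are multiplications by elements of $\cO_K$, then we can take $\cN=\{0\}$.
\end{theoremC}

\begin{corollary*}
There are $c>0$ and $\Lambda\subset\Z[i]$ with $d^*(\Lambda)=1/3$ such that for every nonzero $n\in\Z[i]$ we have
$$
d^*\big(\{m\colon m,\ m+n,\ m+in,\ m+n+in\in\Lambda\}\big)\leq(1-c)\,3^{-4}.
$$
\end{corollary*}

Theorems~A and C, together with the correspondence principle, give the combinatorial form of the classification.

\begin{theoremA'}
An admissible family is a good parallelogram if and only if for every $\Lambda\subset\Z^d$ and $\varepsilon>0$ the following set is syndetic:
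$$
\big\{n\in\Z^d\colon d^*\big((\Lambda-M_0n)\cap\cdots\cap(\Lambda-M_3n)\big)>d^*(\Lambda)^4-\varepsilon\big\}.
$$
\end{theoremA'}

We do not treat patterns with five or more points, nor the finitary problem for subsets of $\{1,\ldots,N\}^d$.

{\bf Notation:} We write $T^nf=f\circ T^n$, $e(t)=e^{2\pi it}$, and $Q[m]=m\tp Qm$ for a matrix $Q$ and a column vector $m$. If the averages of a bounded sequence $a(n)$, $n\in\Z^l$, have the same limit along all F{\o}lner sequences, we call it the \emph{mean} and denote it by $\Av_na(n)$. For real sequences, $\lAv_na(n)$ is the infimum, over all F{\o}lner sequences, of the lower limit of the averages. When the system and $\cM$ are understood we put
$$
I(f_0,\ldots,f_3;n)=\int T^{M_0n}f_0\cdots T^{M_3n}f_3\,d\mu,\qquad I(f;n)=I(f,f,f,f;n).
$$

\section{Background in ergodic theory and nilsystems}

\subsection{Correspondence principle and characteristic factors}
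We need the correspondence principle in its ergodic form (see \cite{BBF}).

\begin{theorem}\label{T:corr}
For every $\Lambda\subset\Z^d$ there are an ergodic $\Z^d$-system and a set $A$ with $\mu(A)=d^*(\Lambda)$ such that for all $v_0,\ldots,v_k\in\Z^d$ we have
$$
\mu(T^{-v_0}A\cap\cdots\cap T^{-v_k}A)\leq d^*\big((\Lambda-v_0)\cap\cdots\cap(\Lambda-v_k)\big).
$$
\end{theorem}

An \emph{$s$-step nilsystem} is a nilmanifold $G/\Gamma$ with its Haar measure and the action $T^nx=a(n)x$. Here $G$ is an $s$-step nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup, and $a\colon\Z^d\to G$ is a homomorphism. We write $G_0$ for the identity component of $G$, and $G_2=[G,G]$.

Let $\cZ_1\subset\cZ_2\subset\cdots$ be the Host--Kra factors \cite{HK} of an ergodic $\Z^d$-system, and let $\cZ_\infty$ be their join. All eigenfunctions are $\cZ_1$-measurable.

\begin{theorem}\label{T:char}
Consider an ergodic $\Z^d$-system and bounded functions $f_0,\ldots,f_3$.

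$(i)$ {\rm(Griesmer \cite{Gr})} The factor $\cZ_s$ is an inverse limit of $s$-step nilsystems.

$(ii)$ {\rm(\cite{Gr}, \cite{ABB})} If $\cM$ is admissible and $\E(f_i|\cZ_2)=0$ for some $i$, then $\Av_nI(f_0,\ldots,f_3;n)=0$.

$(iii)$ {\rm(Bergelson \& Robertson \cite{BR})} Suppose that $\Z^d=\cO_K$, the $M_i$ are multiplications by distinct elements of $\cO_K$, and $p\in\cO_K[x]$ is nonconstant. If $\E(f_i|\cZ_\infty)=0$ for some $i$, then $\Av_nI(f_0,\ldots,f_3;p(n))=0$.
\end{theorem}

\subsection{Orbits on nilmanifolds}
A sequence in a nilmanifold is \emph{well distributed} if the mean of every continuous function along it equals the integral of the function. By Weyl's theorem, $\Av_ne(P(n))=0$ whenever $P$ is a real polynomial on $\Z^l$ with an irrational coefficient other than the constant term.

\begin{theorem}[{\bf Leibman~\cite{L}}]\label{T:L}
Let $X=G/\Gamma$ be a nilmanifold, $S\colon\Z^l\to G$ a homomorphism, and $x\in X$.

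$(i)$ The closure of $S(\Z^l)x$ is a nilmanifold of the form $Hx$, where $H$ is a closed subgroup containing $S(\Z^l)$. The action on it is minimal and uniquely ergodic. In particular, ergodic nilsystems are minimal.

$(ii)$ Let $X$ be connected and $P\colon\Z^l\to\Z^l$ be a polynomial map. Then $S(P(n))x$ is well distributed in $X$ if and only if its projection to $G/([G_0,G_0]\Gamma)$ is dense.
\end{theorem}

\begin{theorem}[{\bf Frantzikinakis \& Kra~\cite{FK}}]\label{T:FK}
If $X=G/\Gamma$ is connected and $G_0$ is abelian, then some homeomorphism from $X$ to a torus turns all translations by elements of $G$ into unipotent affine maps.
\end{theorem}

Given an ergodic nilsystem $X=G/\Gamma$ and a family $\cM$, let $\Z^{2d}$ act on $X^4$ by
$$
S(m,n)=\big(a(m+M_0n),\ldots,a(m+M_3n)\big).
$$
Write $\bar x=(x,x,x,x)$, and let $W$ be the orbit closure of $\bar x$. Since $X$ is minimal, $W$ contains the diagonal. By Theorem~\ref{T:L} it is minimal, so it does not depend on $x$, and it carries a unique invariant probability measure $m_W$. For $\phi\in C(W)$ the integral $\int\phi(S(m,n)\bar x)\,d\mu(x)$ does not depend on $m$. Hence unique ergodicity and bounded convergence give
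\begin{equation}\label{E:W}
\Av_n\int\phi(S(0,n)\bar x)\,d\mu(x)=\int\phi\,dm_W .
\end{equation}

\subsection{Polynomial substitutions}
The next result extends \cite[Proposition~2.7]{Fr} to several variables. A similar extension is proved in \cite{AB}, and we include the argument for completeness.

\begin{proposition}\label{P:subst}
For every ergodic nilsystem and family $\cM$ there is $q\in\N$ with the following property. If $P\colon\Z^d\to\Z^d$ is a polynomial map with algebraically independent coordinates, and $f_0,\ldots,f_3$ are bounded, then
$$
\Av_nI(f_0,\ldots,f_3;qP(n))=\Av_nI(f_0,\ldots,f_3;qn).
$$
\end{proposition}

\begin{proof}
By approximation we can take the $f_i$ continuous. Choose $q$ so that $S(q\Z^{2d})$ preserves each of the finitely many components of $W$. The set $W$ splits into finitely many minimal sets for this subgroup. They are open and closed, so they are the components of $W$.

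Let $W'$ be a component and $w\in W'$. We claim that $S(qm,qP(n))w$ is well distributed in the connected nilmanifold $W'$. By Theorems~\ref{T:L} and \ref{T:FK} we can assume that $W'$ is a torus on which $S(q\Z^{2d})$ acts minimally by unipotent affine maps. Then the sequence $u(m,n)=S(qm,qn)w$ has polynomial coordinates and is dense.

Let $k$ be a nonzero integer vector, and write $k\cdot u=u_0+\sum_{j\geq1}\tau_ju_j$, where the $u_j$ are rational polynomials and $1,\tau_1,\tau_2,\ldots$ are rationally independent. Since $k\cdot u$ takes infinitely many values modulo $1$, some $u_j$ with $j\geq1$ is nonconstant. By algebraic independence $u_j(m,P(n))$ is nonconstant as well. Hence $e(k\cdot u(m,P(n)))$ has mean zero, and the claim follows.

The claim applies also to $P(n)=n$. So for every $x$ the function $f_0\otimes\cdots\otimes f_3$ has the same mean along $S(qm,qP(n))\bar x$ and along $S(qm,qn)\bar x$. Integrating in $x$, as in \eqref{E:W}, we get the result.
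\end{proof}

\section{Quadratic relations for families of four matrices}

Let $\cS$ be the space of symmetric rational $d\times d$ matrices. For $\bQ=(Q_0,\ldots,Q_3)\in\cS^4$ put $\rho(\bQ)=\sum_iM_i\tp Q_iM_i$. Then
\begin{equation}\label{E:expand}
\sum_iQ_i[m+M_in]=\Big(\sum_iQ_i\Big)[m]+2m\tp\Big(\sum_iQ_iM_i\Big)n+\rho(\bQ)[n].
\end{equation}
We define
$$
L=\Big\{\bQ\in\cS^4\colon\sum_iQ_i=0,\ \sum_iQ_iM_i=0\Big\},\qquad R=\{\bQ\in L\colon\rho(\bQ)=0\}.
$$
Thus $R$ consists of those $\bQ$ for which \eqref{E:expand} vanishes identically. In particular $R$ does not change when the same matrix is added to all the $M_i$.

There are three ways to split $\{0,1,2,3\}$ into two pairs $\{i,j\}$, $\{k,l\}$. Each one gives a subspace $\{\bQ\colon Q_i+Q_j=Q_k+Q_l=0\}$ of $\cS^4$. We call these the \emph{pairing subspaces}, and we call their elements \emph{paired}.

\begin{proposition}\label{P:algebra}
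If $\cM$ is admissible and $R$ is contained in a pairing subspace, then $\cM$ is a good parallelogram.
\end{proposition}

\begin{proof}
After relabeling, all elements of $R$ satisfy $Q_0+Q_3=Q_1+Q_2=0$. The equations that define $R$ are linear and rational, so the same holds on the space $R_\C$ of their complex symmetric solutions.

{\bf Step 1.} We produce elements of $R_\C$. In the variables $u=m+M_0n$ and $v=m+M_1n$ we have $m+M_jn=A_ju+B_jv$ for $j=2,3$, where the matrices
$$
A_j=(M_1-M_j)(M_1-M_0)^{-1},\qquad B_j=(M_j-M_0)(M_1-M_0)^{-1}
$$
are invertible. A pair of symmetric matrices $Q_2,Q_3$ extends to an element of $R_\C$ as soon as $Q_2[A_2u+B_2v]+Q_3[A_3u+B_3v]$ has no mixed terms, that is,
$$
A_2\tp Q_2B_2+A_3\tp Q_3B_3=0 .
$$
Put $N=B_2B_3^{-1}A_3A_2^{-1}$. The last equation is equivalent to
$$
(A_3A_2^{-1})\tp Q_3(A_3A_2^{-1})=-Q_2N .
$$
So every symmetric $Q_2$ for which $Q_2N$ is symmetric extends to an element of $R_\C$.

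Let $\phi_1,\ldots,\phi_r$ be a Jordan chain of $N\tp$, so that $N\tp\phi_j=\lambda\phi_j+\phi_{j-1}$ with $\phi_0=0$. The matrices $X_j=\sum_{i=1}^j\phi_i\phi_{j+1-i}\tp$ are symmetric and satisfy $N\tp X_j=\lambda X_j+X_{j-1}$, with $X_0=0$. Hence $X_jN$ is symmetric, and we can take $Q_2=X_j$ for each $j\leq r$.

{\bf Step 2.} We show that $D=M_1+M_2-M_0-M_3$ is zero. Let $\bQ=(-Q_3,-Q_2,Q_2,Q_3)\in R_\C$. The equation $\sum_iQ_iM_i=0$ reads $Q_3(M_3-M_0)=-Q_2(M_2-M_1)$. The matrix $\rho(\bQ)$ is the symmetric part of
$$
(M_1+M_2)\tp Q_2(M_2-M_1)+(M_0+M_3)\tp Q_3(M_3-M_0)=D\tp Q_2(M_2-M_1).
$$
Therefore $D\tp X_j(M_2-M_1)$ is antisymmetric for every $j$. Suppose that $D\tp\phi_i=0$ for $i<j$. Then this matrix equals $(D\tp\phi_j)\,\phi_1\tp(M_2-M_1)$. An antisymmetric matrix of rank at most one is zero, and $\phi_1\tp(M_2-M_1)\neq0$, so $D\tp\phi_j=0$. By induction $D\tp$ vanishes on every Jordan chain, and so $D=0$.

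{\bf Step 3.} We can now assume that $M_0=0$, $M_3=M_1+M_2$, and $M=M_2M_1^{-1}$. For every matrix $E$ we have
\begin{equation}\label{E:sylvester}
M_1\tp EM_2+M_2\tp EM_1=M_1\tp(EM+M\tp E)M_1 .
\end{equation}
Suppose that $M\tp\phi=\lambda\phi$ and $M\tp\psi=-\lambda\psi$ with $\phi,\psi\neq0$. Since $\lambda\neq0$ these vectors are independent, so $E=\phi\psi\tp+\psi\phi\tp$ is nonzero. It satisfies $EM+M\tp E=0$. By \eqref{E:sylvester} we get $(E,-E,-E,E)\in R_\C$, which contradicts $Q_0+Q_3=0$.
\end{proof}

\section{Lower bounds for good parallelograms}

In this section $\cM$ is a good parallelogram. Subtracting $M_0$ from all the matrices does not change $I(f_0,\ldots,f_3;n)$. So we assume that $M_0=0$ and $M_3=M_1+M_2$, and we put $M=M_2M_1^{-1}$.

\subsection{A symmetry in $2$-step nilsystems}\label{SS:symmetry}
Let $X=G/\Gamma$ be an ergodic $2$-step nilsystem. As usual, we can assume that $G$ is generated by $G_0$ and $a(\Z^d)$, and that $\Gamma$ contains no nontrivial normal subgroup of $G$. The commutator map is bimultiplicative and the elements $a(n)$ commute. So $G_2$ is generated by the commutators $[g,g']$ with $g\in G_0$, and it is connected. It is also central, and $G_2/(G_2\cap\Gamma)$ is compact, so $G_2$ is a torus.

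The quotient $Z=G/(G_2\Gamma)$ is a compact abelian Lie group, which we write additively. Its Lie algebra is $\fg/\fg_2$, where $\fg,\fg_2$ are the Lie algebras of $G,G_2$. We denote by $\pi$ the projections of $G$ and $X$ to $Z$, and also their fourth powers. The homomorphism $\alpha=\pi\circ a\colon\Z^d\to Z$ has dense image.

With $W$ as in \eqref{E:W}, let
$$
H=\{g\in G^4\colon gW=W\},\qquad H_2=H\cap G_2^4 .
$$
By Theorem~\ref{T:L} the closed group $H$ acts transitively on $W$. The set $\pi(W)=\pi(H)$ is the closure of the subgroup $\{(\alpha(m+M_in))_i\colon m,n\in\Z^d\}$ of $Z^4$.

\begin{lemma}\label{L:symmetry}
If a character $(\xi_0,\ldots,\xi_3)$ of $G_2^4$ is trivial on $H_2$, then $\xi_0+\xi_3=\xi_1+\xi_2=0$.
\end{lemma}

\begin{proof}
We view the $\xi_i$ as linear forms on $\fg_2$. For $Y\in\fg$ and $g\in G$ put $\langle Y,g\rangle=Y-\operatorname{Ad}_gY\in\fg_2$, so that $[\exp tY,g]=\exp(t\langle Y,g\rangle)$. This pairing is linear in $Y$ and additive in $g$. It is well defined on $(\fg/\fg_2)\times(G/G_2)$, and its values span $\fg_2$. If $(Y_i)_i$ is in the Lie algebra of $H$ and $(g_i)_i\in H$, then $([\exp tY_i,g_i])_i\in H_2$ for all $t\in\R$. Hence
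\begin{equation}\label{E:comm}
\sum_i\xi_i\langle Y_i,g_i\rangle=0 .
\end{equation}

We now find enough elements of $H$. Let $\mathcal T$ be the closure of $\{t\alpha\colon t\in\Z\}$ in the compact Lie group $\operatorname{Hom}(\Z^d,Z)$. Let $\mathcal U\subset\operatorname{Hom}(\Z^d,\fg/\fg_2)$ be its Lie algebra. If $e_1,\ldots,e_d$ is the standard basis, the homomorphism $\mathcal T^d\to Z$ given by $(\phi_j)_j\mapsto\sum_j\phi_j(e_j)$ has closed image containing $\alpha(\Z^d)$. So it is onto, and the vectors $\beta(m)$, for $\beta\in\mathcal U$ and $m\in\Z^d$, span $\fg/\fg_2$.

For $\phi\in\mathcal T$ we have $(\phi(m+M_in))_i\in\pi(W)$, because this holds for $\phi=t\alpha$. So for $\beta\in\mathcal U$ the vector $(\beta(m+M_in))_i$ is in the Lie algebra of $\pi(W)$. Since $\pi\colon H\to\pi(W)$ is a surjective homomorphism of second countable Lie groups, this vector lifts to the Lie algebra of $H$.

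Let $b\colon\Z^d\to G/G_2$ be either the homomorphism induced by $a$, or $\exp\circ\beta'$ for some $\beta'\in\mathcal U$. In both cases $(b(m+M_in))_i$ lifts to an element of $H$. The values of all these maps $b$ generate $G/G_2$.

Fix $\beta\in\mathcal U$ and such a map $b$. Define real bilinear forms by $B_i(m,m')=\xi_i\langle\beta(m),b(m')\rangle$. By \eqref{E:comm} we have
$$
\sum_iB_i(m+M_in,\,m'+M_in')=0
$$
for all integer vectors $m,n,m',n'$, and hence for all real ones. Let $E$ be the matrix of $B_0+B_3$. Taking $n=n'=0$ shows that $B_1+B_2$ has matrix $-E$. Taking $m=-M_3n/2$ and $m'=-M_3n'/2$ gives
$$
(M_1+M_2)\tp E(M_1+M_2)-(M_1-M_2)\tp E(M_1-M_2)=0 .
$$
By \eqref{E:sylvester} this means that $M\tp E=E(-M)$. The matrices $M\tp$ and $-M$ have no common eigenvalue, so $E=0$.

Thus $\xi_0+\xi_3$ and $\xi_1+\xi_2$ vanish on all the elements $\langle\beta(m),b(m')\rangle$, and these span $\fg_2$.
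\end{proof}

\subsection{Averages over Bohr sets}
A \emph{Bohr weight} for a system and the family $\cM$ is a nonnegative sequence $h(n)$ with mean $1$ that is a uniform limit of linear combinations of sequences $\prod_{i=1}^3\lambda_i(M_in)$. Here the characters $\lambda_i$ of $\Z^d$ are eigenvalues of the system. If $\chi_i$ are corresponding eigenfunctions of modulus one, then
\begin{equation}\label{E:absorb}
\prod_{i=1}^3\lambda_i(M_in)\cdot I(f_0,\ldots,f_3;n)=I(\overline{\chi_1\chi_2\chi_3}f_0,\chi_1f_1,\chi_2f_2,\chi_3f_3;n).
\end{equation}
So, as in \cite{Fr}, parts $(ii)$ and $(iii)$ of Theorem~\ref{T:char} remain true when we insert the weights $h(n)$ and $h(p(n))$ respectively. Likewise, Proposition~\ref{P:subst} remains true with the weights $h(P(n))$ on the left and $h(n)$ on the right, if $h$ is a Bohr weight for the family $q\cM$.

\begin{proposition}\label{P:bohr}
For every ergodic system, measurable $f\colon X\to[0,1]$, and $\varepsilon>0$, there is a Bohr weight $h$ such that
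$$
\lAv_n\,h(n)I(f;n)\geq\Big(\int f\,d\mu\Big)^4-\varepsilon .
$$
\end{proposition}

\begin{proof}
Suppose first that $X$ is a $2$-step nilsystem and $f$ is smooth. We use the notation of Section~\ref{SS:symmetry}.

Elements $u\in G_2^4$ commute with the action on $X^4$. So if $uW$ meets $W$, then $u\in H_2$ by minimality. Hence the fibers of $\pi\colon W\to\pi(W)$ are the orbits of $H_2$. By unique ergodicity $m_W$ is $H_2$-invariant, and it projects to the Haar measure of $\pi(W)$. It follows that the formula
$$
\Phi(\pi(w))=\int_{H_2}\prod_if(u_iw_i)\,du,\qquad w\in W,
$$
defines a continuous function $\Phi$ on $\pi(W)$.

For $u\in G_2$ we have an absolutely convergent Fourier series $f(ux)=\sum_\xi f_\xi(x)\xi(u)$, where $f_{-\xi}=\overline{f_\xi}$. Let $f^\flat$ be the coefficient of the trivial character, so that $\int f^\flat\,d\mu=\int f\,d\mu$. Lemma~\ref{L:symmetry} gives
\begin{equation}\label{E:positive}
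\Phi(\pi(\bar x))=\sum_{(\xi_i)\in H_2^\perp}\prod_if_{\xi_i}(x)=\sum_{(\xi_i)\in H_2^\perp}|f_{\xi_0}(x)|^2|f_{\xi_1}(x)|^2\geq f^\flat(x)^4 .
\end{equation}

Let $Z'\subset Z^3$ be the closure of the points $y(n)=(\alpha(M_1n),\alpha(M_2n),\alpha(M_3n))$. The map $(z,y)\mapsto(z,z+y_1,z+y_2,z+y_3)$ is an isomorphism from $Z\times Z'$ onto $\pi(W)$. The function
$$
\Psi(y)=\int_Z\Phi(z,z+y_1,z+y_2,z+y_3)\,dz
$$
is continuous on $Z'$. By \eqref{E:positive} and Jensen's inequality, $\Psi(0)\geq(\int f\,d\mu)^4$. Choose a continuous $\psi\geq0$ on $Z'$, with integral $1$, supported where $\Psi>\Psi(0)-\varepsilon$.

Characters of $Z'$ extend to $Z^3$, and characters of $Z$ give eigenfunctions. So $h(n)=\psi(y(n))$ is a Bohr weight. Applying \eqref{E:W} to
$$
\phi(w)=\psi\big((\pi(w_i)-\pi(w_0))_{i=1}^3\big)\prod_{i=0}^3f(w_i)
$$
we get
$$
\Av_nh(n)I(f;n)=\int_{Z'}\psi\,\Psi\geq\Big(\int f\,d\mu\Big)^4-\varepsilon .
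$$

In the general case let $f^*=\E(f|\cZ_2)$. By Theorem~\ref{T:char}$(i)$ there is a smooth function $g$ with values in $[0,1]$, on a $2$-step nilsystem that is a factor of $X$, such that $\|f^*-g\|_1<\varepsilon$. Let $h$ be the weight constructed above for $g$. It is also a Bohr weight for $X$. We have $|I(f^*;n)-I(g;n)|\leq4\varepsilon$ for all $n$, so the weighted form of Theorem~\ref{T:char}$(ii)$ gives
$$
\lAv_n\,h(n)I(f;n)=\lAv_n\,h(n)I(f^*;n)\geq\Big(\int g\,d\mu\Big)^4-5\varepsilon\geq\Big(\int f\,d\mu\Big)^4-9\varepsilon .
$$
As $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The positive parts of Theorems A and B}

\begin{proof}[Proof that good parallelograms have the large intersection property]
Apply Proposition~\ref{P:bohr} to $f={\bf 1}_A$ and $\varepsilon/2$. Suppose that the set of $n$ with $I(f;n)>\mu(A)^4-\varepsilon$ is not syndetic. Then its complement contains arbitrarily large cubes, and hence a F{\o}lner sequence. Along this sequence the averages of $h(n)I(f;n)$ have upper limit at most $\mu(A)^4-\varepsilon$, a contradiction.
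\end{proof}

\begin{proof}[Proof that $(ii)$ implies $(i)$ in Theorem~B]
The eigenvalues of multiplication by $s/r$ are the conjugates of $s/r$. So $\cM=(0,r,s,r+s)$ is a good parallelogram. A constant intersective polynomial is zero, so we can assume that $p$ is nonconstant.

Let $f={\bf 1}_A$ and $f^*=\E(f|\cZ_\infty)$. Choose a nilsystem $Y$ that is a factor of $X$, such that $g=\E(f|Y)$ satisfies $\|f^*-g\|_1<\varepsilon/6$. Let $q$ be given by Proposition~\ref{P:subst} for $Y$. We apply Proposition~\ref{P:bohr} to $Y$, $g$, and the good parallelogram $q\cM$, and get a Bohr weight $h$ with
$$
\lAv_n\,h(n)I(g;qn)\geq\mu(A)^4-\varepsilon/6 .
$$

Choose $n_0\in\cO_K$ with $p(n_0)\in q\cO_K$. If $q'\in\N$ is sufficiently divisible, then $p(n_0+q'n)=qP(n)$ for some nonconstant $P\in\cO_K[x]$. As a map from $\Z^d$ to $\Z^d$, the polynomial $P$ has Jacobian determinant $N_{K/\Q}(P'(n))$, which is not identically zero. So its coordinates are algebraically independent.

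We now use the weighted forms of Proposition~\ref{P:subst} and Theorem~\ref{T:char}$(iii)$. The first one, for constant functions, shows that $h(P(n))$ has mean $1$. Then
\begin{align*}
\lAv_n\,h(P(n))\,I(f;qP(n))&=\lAv_n\,h(P(n))\,I(f^*;qP(n))\\
&\geq\Av_nh(P(n))\,I(g;qP(n))-4\varepsilon/6\\
&=\Av_nh(n)\,I(g;qn)-4\varepsilon/6\ \geq\ \mu(A)^4-5\varepsilon/6 .
\end{align*}
As in the previous proof, the set of $n$ with $I(f;p(n_0+q'n))>\mu(A)^4-\varepsilon$ is syndetic. So is its image under $n\mapsto n_0+q'n$.
\end{proof}

\section{Counterexamples for all other families}

In this section $\cM$ is admissible and is not a good parallelogram. By Proposition~\ref{P:algebra}, the space $R$ is not contained in any pairing subspace.

\subsection{A problem on a torus}
Let $\cS_\Z$ be the lattice of integer matrices in $\cS$, and let $L_\Z=L\cap\cS_\Z^4$. Let $\Theta$ be the torus $\operatorname{Hom}(\cS_\Z,\T)$. Denote by $\mathcal F$ the set of trigonometric polynomials
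$$
f(y)=\sum_{Q\in\cS_\Z}\hat f(Q)\,e(y(Q)),\qquad y\in\Theta,
$$
such that $0\leq f\leq2$ and $\hat f(0)=1$. For $f\in\mathcal F$ define a real continuous function on $\Theta$ by
$$
C_f(\theta)=\sum_{\bQ\in L_\Z}\hat f(Q_0)\cdots\hat f(Q_3)\,e\big(\theta(\rho(\bQ))\big).
$$

\begin{proposition}\label{P:mixture}
There exist $f_1,\ldots,f_J\in\mathcal F$ and $c_0\in(0,1)$ such that
$$
\frac1J\sum_{j=1}^JC_{f_j}(\theta)\leq1-c_0\quad\text{for every }\theta\in\Theta .
$$
\end{proposition}

\begin{proof}
It suffices to find a strictly negative function in the convex hull of the functions $C_f-1$. Indeed, by compactness we can then make the coefficients rational, and we can repeat functions. Suppose that there is no such function. The strictly negative functions form an open convex cone. So by the Hahn--Banach theorem there is a probability measure $\nu$ on $\Theta$ such that
\begin{equation}\label{E:dual}
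\int C_f\,d\nu\geq1\quad\text{for all }f\in\mathcal F .
\end{equation}
We derive a contradiction in four steps.

{\bf Step 1: reduction to subspaces.} For $t\in\N$, replacing $f(y)$ by $f(ty)$ replaces $C_f(\theta)$ by $C_f(t\theta)$. Also, for $\tau\in\T$ we have
$$
\lim_{k\to\infty}\lim_{N\to\infty}\frac1N\sum_{t=1}^Ne(k!\,t\tau)={\bf 1}_{\Q/\Z}(\tau).
$$
So \eqref{E:dual} and bounded convergence give
\begin{equation}\label{E:w}
\sum_{\bQ\in L_\Z}w(\bQ)\,\hat f(Q_0)\cdots\hat f(Q_3)\geq1\quad\text{for all }f\in\mathcal F,
\end{equation}
where $w(\bQ)=\nu\{\theta\colon\theta(\rho(\bQ))\in\Q/\Z\}$.

For each $\theta$, the elements $\bQ\in L_\Z$ with $\theta(\rho(\bQ))\in\Q/\Z$ are the integer points of a subspace $V(\theta)$ with $R\subset V(\theta)\subset L$. There are only countably many such subspaces. Put $\nu_V=\nu\{\theta\colon V(\theta)=V\}$, and call $V$ an \emph{atom} if $\nu_V>0$. Then $\sum_V\nu_V=1$ and
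$$
w(\bQ)=\sum_{V\ni\bQ}\nu_V .
$$
We use this formula to define $w$ on all of $\cS^4$. It vanishes outside $L$.

{\bf Step 2: terms of order three.} A nonzero element of $L$ has at most one zero entry. Indeed, if two entries vanish, then the other two are $Q$ and $-Q$ with $Q(M_i-M_j)=0$, so $Q=0$.

Let $g$ be a real trigonometric polynomial with $\hat g(0)=0$, and apply \eqref{E:w} to $f=1+\eta g$ for small real $\eta$. We get
$$
\eta^3\Phi_3(g)+\eta^4\Phi_4(g)\geq0,
$$
where $\Phi_k(g)$ is the sum of $w(\bQ)\prod_{Q_i\neq0}\hat g(Q_i)$ over the $\bQ\in L_\Z$ with exactly $k$ nonzero entries. Since $\eta$ can have either sign, we have
\begin{equation}\label{E:phi}
\Phi_3(g)=0\quad\text{and}\quad\Phi_4(g)\geq0 .
\end{equation}
Let $\hat g$ be the indicator function of any finite symmetric subset of $\cS_\Z\setminus\{0\}$. Then $\Phi_3(g)$ is a sum of nonnegative terms. So $w(\bQ)=0$ for every $\bQ\in L_\Z$ with exactly three nonzero entries. We conclude that on every atom, each of the four projections $\bQ\mapsto Q_i$ is injective.

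{\bf Step 3: terms of order four.} Let $\bQ^*\in L_\Z$ have nonzero entries and not be paired, and put $\Sigma=\{\pm Q_0^*,\ldots,\pm Q^*_3\}$. We claim that
\begin{equation}\label{E:paired}
w(\bQ^*)\leq\sum_{\bQ\in\Sigma^4\text{ paired}}w(\bQ).
\end{equation}
Consider the torus of all maps $\zeta$ from $\Sigma$ to the unit circle with $\zeta(-Q)=\overline{\zeta(Q)}$. For $\bQ\in\Sigma^4$ the function $\chi_\bQ(\zeta)=\prod_i\zeta(Q_i)$ is a character of this torus. It is trivial exactly when $\bQ$ is paired. Taking $\hat g=\zeta$ in \eqref{E:phi} gives
$$
\sum_{\bQ\in\Sigma^4}w(\bQ)\chi_\bQ(\zeta)\geq0\quad\text{for all }\zeta .
$$
We multiply this by the nonnegative function $1-\frac12(\chi_{\bQ^*}+\chi_{-\bQ^*})$ and integrate. The paired terms contribute the right side of \eqref{E:paired}. Each of the terms $\pm\bQ^*$ contributes $-\frac12w(\bQ^*)$. The remaining contributions are nonpositive, because $w\geq0$. This proves the claim.

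{\bf Step 4: a dimension count.} Consider the linear maps $\sigma\colon\cS^4\to\cS^4$ of the following form. The tuple $\sigma(\bQ)$ has the entries $Q_a$ and $-Q_a$ in two positions, and $Q_b$ and $-Q_b$ in the other two, for some indices $a,b$ that may be equal. Let $\mathcal P$ be the finite set of these maps. Every paired element of $\Sigma^4$ equals $\sigma(\bQ^*)$ for some $\sigma\in\mathcal P$.

Let $V$ be an atom of maximal dimension, let $V'$ be any atom, and let $\sigma\in\mathcal P$. By Step~2 the map $\sigma$ is injective on $V$. Its image lies in a pairing subspace $\Pi$. Since $R\subset V'$ and $R\not\subset\Pi$, we have
$$
\dim(V'\cap\Pi)<\dim V'\leq\dim V=\dim\sigma(V).
$$
Hence $V\cap\sigma^{-1}(V')$ is a proper subspace of $V$. The intersections of $V$ with the three pairing subspaces are also proper, since $R\subset V$.

Choose a finite set $\mathcal V$ of atoms such that the other atoms have total mass less than $\nu_V/|\mathcal P|$. A vector space over $\Q$ is not a finite union of proper subspaces. So there is an integer point $\bQ^*\in V$ that is not paired and satisfies $\sigma(\bQ^*)\notin V'$ for all $\sigma\in\mathcal P$ and $V'\in\mathcal V$. It is nonzero, so by Step~2 all its entries are nonzero. Now \eqref{E:paired} gives
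$$
\nu_V\leq w(\bQ^*)\leq\sum_{\sigma\in\mathcal P}w(\sigma(\bQ^*))<\nu_V,
$$
a contradiction.
\end{proof}

\subsection{From the torus to the lattice}
We place the functions $f_j$ on different residue classes. All classes share one quadratic frequency, so that they see the same point $\theta$. Each class also gets its own linear frequency, so that different classes are uncorrelated.

\begin{proposition}\label{P:function}
There exist $N\geq5$, a function $F\colon\Z^d\to[0,2]$, and a set $\cN\ni0$ as in Theorem~C, such that $\Av_mF(m)=1-1/N$ and
\begin{equation}\label{E:F}
\Av_m\prod_{i=0}^3F(m+M_in)\leq1-\frac4N\quad\text{for all }n\in\Z^d\setminus\cN .
\end{equation}
On each coset of some finite index subgroup, $F$ is a finite linear combination of polynomial phases.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_J$ and $c_0$ be as in Proposition~\ref{P:mixture}. Let $\Sigma$ be the union of the supports of the $\hat f_j$. Let $\cN_0$ be the union of $\{0\}$ and the kernels of all nonzero matrices of the form $\sum_iQ_iM_i$ with $\bQ\in\Sigma^4$.

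We first choose nonsingular integer matrices $\gamma_1,\ldots,\gamma_t$, commuting with the $M_i$, and a set $\cN$, such that
\begin{equation}\label{E:gamma}
|\{l\colon\gamma_ln\in\cN_0\}|\leq c_0t/32\quad\text{for all }n\notin\cN .
\end{equation}
In the general case we take $t=1$, $\gamma_1=I$, and $\cN=\cN_0$. In the case of $\cO_K$ we take $\cN=\{0\}$, and we let the $\gamma_l$ be elements of $\cO_K$, any $d$ of which are linearly independent over $\Q$. For $n\neq0$ the elements $\gamma_ln$ have the same property, so a proper subspace contains fewer than $d$ of them. Thus \eqref{E:gamma} holds if $t$ is large.

Let $q$ be a large prime that divides none of the numbers $\det(M_i-M_j)$, $i\neq j$, and put $N=q^d$. We give labels $(j,l)$, with $j\leq J$ and $l\leq t$, to nonzero residue classes $x\in\Z^d/q\Z^d$. We use each label the same number of times, and we leave fewer than $Jt$ nonzero classes unlabeled. Choose $\omega\in\R$ and vectors $u_x\in\R^d$ so that $1$, $\omega$, and the coordinates of all the $u_x$ are rationally independent.

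We set $F=0$ on the zero class, and $F=1$ on the unlabeled nonzero classes. On a class $x$ with label $(j,l)$ we set
$$
F(m)=\sum_Q\hat f_j(Q)\,e\big(\omega Q[\gamma_lm]+u_x\tp Q\gamma_lm\big).
$$
This is a value of $f_j$, so $0\leq F\leq2$. By Weyl's theorem $F$ has mean $1$ on every nonzero class, so $\Av F=1-1/N$. To prove \eqref{E:F} we let $m$ range over one class $x$ at a time, and we consider two cases.

{\bf Case 1.} Suppose that $n\notin q\Z^d$. Then the four classes $x_i=x+M_in$ are distinct. For exactly four values of $x$ one of them is the zero class, and the product vanishes. For any other $x$ we expand the product. In a term with some $Q_i\neq0$, a nontrivial integer combination of the coordinates of $u_{x_i}$ appears in the linear part of the phase. Nothing else can cancel it, since the $x_i$ are distinct. So this term has mean zero, and the product has mean $1$ on the class $x$. Hence the left side of \eqref{E:F} equals $1-4/N$.

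{\bf Case 2.} Suppose that $n\in q\Z^d$ and $n\notin\cN$. Then all four points lie in the class $x$. Let $x$ have label $(j,l)$, and put $m'=\gamma_lm$ and $n'=\gamma_ln$. The term of the product indexed by $\bQ$ has phase
$$
\omega\sum_iQ_i[m'+M_in']+u_x\tp\Big(\sum_iQ_i\Big)m'+u_x\tp\Big(\sum_iQ_iM_i\Big)n' .
$$
By \eqref{E:expand} and Weyl's theorem, this term has mean zero unless $\sum_iQ_i=0$ and $(\sum_iQ_iM_i)n'=0$. If $n'\notin\cN_0$, these conditions say that $\bQ\in L_\Z$, and then the phase is the constant $\omega\rho(\bQ)[n']$. So the mean of the product on the class $x$ is $C_{f_j}(\theta_l)$, where $\theta_l(Q)=\omega Q[\gamma_ln]$.

The point $\theta_l$ does not depend on $j$ or $x$. So if $\gamma_ln\notin\cN_0$, the mean of the product over the union of the classes with labels $(1,l),\ldots,(J,l)$ is at most $1-c_0$. For the other values of $l$ we bound the product by $16$ and use \eqref{E:gamma}. Thus the left side of \eqref{E:F} is at most
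$$
1-c_0+16\cdot\frac{c_0}{32}+\frac{Jt}N,
$$
which is less than $1-4/N$ when $q$ is large.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~C]
Let $F$, $N$, $\cN$ be as in Proposition~\ref{P:function}. Since $(1-1/N)^4>1-4/N$, the number $c$ defined by $1-c=(1-4/N)(1-1/N)^{-4}$ is positive. The function $\tilde F=\delta F/(1-1/N)$ takes values in $[0,1]$ and has mean $\delta$. It satisfies
$$
\Av_m\prod_i\tilde F(m+M_in)\leq(1-c)\delta^4\quad\text{for }n\notin\cN .
$$
It remains to replace $\tilde F$ by a set. Let $P(m)=\sum_{|\kappa|=4}\tau_\kappa m^\kappa$, where the $\tau_\kappa$ are linearly independent over the field generated by the coefficients of the phases in $F$. Writing $\{\cdot\}$ for the fractional part, we define
$$
\Lambda=\{m\in\Z^d\colon\{P(m)\}<\tilde F(m)\}.
$$
We claim that for distinct points $v_0,\ldots,v_k\in\Z^d$, with $k\leq3$, we have
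\begin{equation}\label{E:set}
\Av_m\prod_i{\bf 1}_\Lambda(m+v_i)=\Av_m\prod_i\tilde F(m+v_i).
\end{equation}
This proves the theorem: we take $k=0$, and then $k=3$ and $v_i=M_in$.

Let $b_0,\ldots,b_k$ be integers, not all zero. Then $\sum_ib_i(m+v_i)^\kappa$ is nonconstant for some $\kappa$ with $|\kappa|=4$. Otherwise $\sum_ib_i(\ell(m)+\ell(v_i))^4$ would be constant for every linear form $\ell$. Choosing a nonzero $\ell$ that separates the $v_i$, we would get $\sum_ib_i\ell(v_i)^j=0$ for $0\leq j\leq3$, and so all $b_i$ would vanish. By Weyl's theorem, applied on each residue class, the product of $e(\sum_ib_iP(m+v_i))$ with any polynomial in the sequences $\tilde F(m+v_i)$ therefore has mean zero.

By the Stone--Weierstrass theorem, for every continuous $\phi$ on $[0,1]\times\T$ we get
$$
\Av_m\prod_i\phi\big(\tilde F(m+v_i),P(m+v_i)\big)=\Av_m\prod_i\int_\T\phi\big(\tilde F(m+v_i),z\big)\,dz .
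$$
The indicator function of $\{(y,z)\colon\{z\}<y\}$ lies between two continuous functions, with values in $[0,1]$, whose integrals in $z$ are uniformly as close to $y$ as we wish. This gives \eqref{E:set}.
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorems~A, A', and B]
Let $\cM$ be admissible and not a good parallelogram. The set $\cN\cap\Z^d$ of Theorem~C has density zero, so it is not syndetic. Hence the conclusion of Theorem~A' fails for the set $\Lambda$ of Theorem~C and $\varepsilon=c\delta^4$. By Theorem~\ref{T:corr} the large intersection property fails as well. This completes the proof of Theorem~A. The other direction of Theorem~A' follows from Theorems~A and \ref{T:corr}.

Finally, if two conjugates of $s/r$ are negatives of each other, then $(0,r,s,r+s)$ is not a good parallelogram. So statement $(i)$ of Theorem~B fails for $p(n)=n$.
\end{proof}

\end{document}
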